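\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the one-sided curvature estimate for $H$-disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the one-sided curvature estimate of Meeks and Tinaglia for disks embedded in $\R^3$ with constant mean curvature. The constants do not depend on the mean curvature, and the minimal case is included. The proof does not use the minimal one-sided estimate of Colding and Minicozzi, the uniqueness of the helicoid, singular minimal laminations, or the curvature estimates for $H$-disks. We attach a stable minimal barrier to each small multi-valued graph in the disk, and we show that the lowest wide cone lying above such a barrier can always be lowered.
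\end{abstract}

\section{Introduction.}

This paper gives a short proof of a theorem of Meeks and Tinaglia~\cite{mt1}, the one-sided curvature estimate for embedded disks of constant mean curvature.

As in~\cite{mt1}, an \emph{$H$-disk} is a compact disk embedded in $\R^3$ with constant mean curvature $H\geq 0$. We write $\B(R)$ for the open ball of radius $R$ about the origin and $A_\Sigma$ for the second fundamental form of a surface $\Sigma$. The theorem bounds the curvature of an $H$-disk wherever it comes close to a flat disk that it does not meet.

\begin{theorem}[One-sided curvature estimate]\label{th}
There are constants $\ve\in(0,\frac12)$ and $C\geq2\sqrt2$ with the following property. Suppose that $R>0$, that an $H$-disk $\cD$ is disjoint from $\B(R)\cap\{x_3=0\}$, and that $\partial\cD$ is disjoint from $\B(R)\cap\{x_3>0\}$. Then
\[
|A_{\cD}|\leq \frac CR\quad\text{on}\quad \cD\cap\B(\ve R)\cap\{x_3>0\}.
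\]
If this set is not empty, then also $H\leq C/R$.
\end{theorem}

For $H=0$ this is due to Colding and Minicozzi (Theorem~0.2 in~\cite{cm4}). The proof for general $H$ in~\cite{mt1}, the only one we know, builds on their theorem. It also uses the uniqueness of the helicoid~\cite{mr}, the extension theorem and the curvature estimate for $H$-disks in~\cite{mt2}, and results of Meeks, P\'erez and Ros on singular minimal laminations and on blow-ups on the scale of topology.

The proof below uses none of these results. Besides the standard tools listed in Section~\ref{sec:pre}, it quotes one result of Colding--Minicozzi theory, Theorem~\ref{cm}. That theorem finds a small multi-valued graph in a minimal disk of bounded curvature, and its proof is independent of the one-sided estimate.

The argument has three steps. Near a point of large curvature the disk contains a small multi-valued graph, which we call a neck. Each neck gives rise to a barrier, a nearly horizontal minimal multi-valued graph of definite size that is disjoint from the relevant part of the disk. Finally, let $\Phi$ be the height of the vertex of the lowest cone of a fixed small slope that is centered over the neck and lies above its barrier. We show that, after moving some horizontal distance $d$, one finds another neck for which $\Phi$ is smaller by a fixed multiple of $d$. Since $\Phi>0$, this cannot go on forever.

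Several ideas come from earlier work. Descending from neck to neck is the strategy of~\cite{cm4}, where the descent is measured using two kinds of blow-up points and a count of sheets. The function $\Phi$ replaces that analysis and is the main new ingredient here. The observation that a spiral in a compact surface must keep descending is also from~\cite{cm4}, and a non-crossing argument for multi-valued graphs appears in~\cite{mt1}. Proposition~\ref{ext} is a variant of the extension theorem for stable disks in Part~II of~\cite{cm1}, with estimates in the spirit of~\cite{cm0}. The idea of applying such a theorem to a least-area disk on the mean convex side of an $H$-disk is from~\cite{mt2}, as are Lemmas~\ref{radius} and~\ref{holes}. We prove all three statements directly, using for Lemma~\ref{radius} a linking argument of Meeks~\cite{me}.

\section{Preliminaries.}\label{sec:pre}

We use the following notation.
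\begin{itemize}
\item $\B(p,R)$ is the open ball of radius $R$ about $p\in\R^3$.
\item $B_\Sigma(p,R)$ is the open intrinsic ball in a surface $\Sigma$.
\item $\Pi$ is the orthogonal projection to $\{x_3=0\}$.
\item $S(a,b,\Theta)=\{(r,\theta)\mid a\leq r\leq b,\ |\theta|\leq\Theta\}$.
\end{itemize}

\begin{definition}
A \emph{multi-valued graph} is the graph of a function $u(r,\theta)$, defined on a rectangle in polar coordinates, whose \emph{separation}
\[
w(r,\theta)=u(r,\theta+2\pi)-u(r,\theta)
\]
never vanishes. We measure $\theta$ in the direction that makes $w>0$. A \emph{turn} is a portion on which $\theta$ varies by $2\pi$. We also write $(r,\theta)$ for the corresponding point of the graph.
\end{definition}

If a multi-valued graph is continued inside an embedded surface, then $w$ stays positive, because its zero set is open and closed. A multi-valued graph with $|u|/r+|\nabla u|$ small remains one after a small rotation, provided that its domain is trimmed, and its separation changes by a bounded factor.

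\begin{theorem}[Theorem~0.4 in~\cite{cm2}]\label{cm}
Given $N,\omega>1$ and $\ve>0$, there is $C>0$ such that the following holds. Let $\Sigma$ be an embedded minimal disk in $\ov\B(R)$, passing through the origin, with $\partial\Sigma\subset\partial\B(R)$. Suppose that, for some $r_0\in(0,R)$, we have $|A_\Sigma|(\vec0)=C/r_0$ and $|A_\Sigma|\leq2C/r_0$ on $\Sigma\cap\B(r_0)$. Then, after a rotation, $\Sigma$ contains a multi-valued graph with gradient at most $\ve$ over $S(a,\omega a,N\pi)$ for some $a>0$.
\end{theorem}

We also need the following standard facts.

\begin{enumerate}[(F1)]
\item An orientable stable minimal surface $\Gamma$ satisfies $|A_\Gamma|(x)\leq C/d_\Gamma(x,\partial\Gamma)$, with $C$ absolute~\cite{sc}.

\item An orientable stable minimal surface immersed in $\R^3-\{\vec0\}$ is flat if all of its divergent paths of finite length tend to $\vec0$ (Lemma~3.3 in~\cite{mpr}). Taking pointed limits with the help of (F1) gives a quantitative form. For each $\sigma>0$ there is $L\geq10$ such that, on a compact orientable stable minimal surface $\Gamma$, we have $|x|\,|A_\Gamma|(x)\leq\sigma$ whenever every path from $x$ to $\partial\Gamma$ of length at most $L|x|$ meets $\B(|x|/L)$.

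\item Let $W\subset\R^3$ be a compact domain with piecewise smooth mean convex boundary and interior angles less than $\pi$. A piecewise smooth Jordan curve in $\partial W$ that is null-homotopic in $W$ bounds an embedded stable minimal disk in $W$. This disk either lies in $\partial W$ or has its interior disjoint from $\partial W$~\cite{my}.

\item A complete, injectively immersed minimal surface of bounded curvature in $\R^3$ is properly embedded~\cite{ro}. A properly embedded minimal surface with more than one end contains a closed curve with nonzero \emph{flux}, that is, with nonzero integral of the unit conormal~\cite{cmw}.

\item (Alexandrov reflection~\cite{al}.) Let $S$ be a connected non-compact surface of constant mean curvature $H>0$, properly embedded in an open set $O$ and separating it. Let $W$ be the side into which the mean curvature vector $\vec H$ points. Let $v$ be a unit vector and $U$ a bounded component of $W\cap\{x\cdot v>a\}$. Suppose that, for each $t>a$, both $\ov U\cap\{x\cdot v\geq t\}$ and its mirror image in $\{x\cdot v=t\}$ lie in $O$. Then these mirror images lie in $\ov W$, and $\vec H\cdot v<0$ on $S\cap\ov U\cap\{x\cdot v>a\}$. (At a first failure, the maximum principle would force $S$ to contain a closed surface.)

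\item A compact embedded surface of constant mean curvature $H>0$ whose boundary lies in a plane stays within distance $2/H$ of that plane~\cite{me}.
\end{enumerate}

\begin{lemma}\label{radius}
If $H>0$, every point of an $H$-disk $\Sigma$ lies within distance $20/H$ of $\partial\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $H=1$, $\vec0\in\Sigma$ and $\partial\Sigma\cap\B(20)=\emptyset$. After a rotation, a path in $\Sigma\cap\ov\B(12)$ joins $\vec0$ to $p=(12,0,0)$. By (F6), there are paths in $\Sigma$ from $p$ to $\partial\Sigma$ within $\{x_1\geq9\}$, and from $\vec0$ to $\partial\Sigma$ within $\{x_1\leq3\}$. Together with an arc of $\partial\Sigma$, these three paths form a closed curve $\gamma$.

Let $c$ be the circle of radius $15$ about $(6,0,0)$ in the plane $\{x_1=6\}$. It links $\gamma$ once and has distance at least $3$ from $\gamma\cup\partial\Sigma$. Let $T$ be a solid torus about $c$, of radius between $2$ and $3$, with boundary transverse to $\Sigma$. Since $\gamma$ bounds in $\Sigma$, some component $E$ of $\Sigma\cap T$ has nonzero intersection number with $c$.

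Every loop in $E$ can be pushed off $E$, so it is trivial in $H_1(T)$. Hence $E$ lifts to a compact surface that separates the two ends of the universal cover of $T$. Slide a ball of radius $2$ along the lift of $c$, starting from the end on the mean convex side. At the first contact we obtain $H\leq\frac12$, a contradiction.
\end{proof}

\begin{lemma}\label{holes}
There is an integer $m$ with the following property. Let $\Sigma$ be an $H$-disk transverse to $\partial\B(R)$, where $HR\leq\frac1{10}$. If $M$ is a component of $\Sigma\cap\ov\B(R)$ disjoint from $\partial\Sigma$, then $\partial M$ has at most $m$ components.
\end{lemma}

\begin{proof}
One curve $\gamma_0\subset\partial M$ bounds a subdisk $D\supset M$. The others, $\gamma_1,\dots,\gamma_k$, bound disjoint subdisks of $D$ that leave $\ov\B(R)$. If $H=0$ this forces $k=0$, so we may assume that $H=1$.

Each two-dimensional component $T$ of $D-\B(R)$ cuts off a bounded region $\Omega_T$ from $\R^3-\ov\B(R)$. Let $z$ be a point of $T$ farthest from the origin. Comparison with $\partial\B(|z|)$ shows that $|z|\geq1$ and that $\vec H$ points into $\Omega_T$. By (F6), $|z|\leq2.1$. Since $R\leq|z|/10$, (F5) applies with $a=0.55|z|$ in every direction. The mirror images of $z$ that it provides cover the ball $\B(0.6z,0.2|z|)$. Thus $\ov\Omega_T$ contains a ball of radius $0.2$ and lies in $\ov\B(2.1)$, so only a bounded number of these regions can be pairwise disjoint.

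Close up $D$ with a disk in $\partial\B(R)$ bounded by $\gamma_0$, and consider the winding number of the resulting cycle about points of $\R^3$. Outside $\ov\B(R)$, it counts the regions $\Omega_T$ that contain the point. It is constant along the mean convex side of $M$, and across $\partial\B(R)$ it jumps by $0$ or by a fixed $\pm1$. So, if $T_i$ is the component containing $\gamma_i$, it takes at most two values on the inner sides of $T_1,\dots,T_k$. Regions with the same value are not nested, and hence are disjoint. This bounds $k$.
\end{proof}

\begin{definition}\label{def:neck}
Given $\tau_0>0$ and $\Lambda,\Theta,K\geq10$, a \emph{neck} with \emph{center} $y$ and \emph{scale} $s$ is a surface $G$ such that, in some orthonormal coordinates, $(G-y)/s$ is a multi-valued graph $g$ over $S(\frac1{10},4\Lambda,\Theta)$ with $|g|+|\nabla g|\leq\tau_0$ and with separation at least $1/K$.
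\end{definition}

\begin{lemma}\label{neck}
Given $\tau_0,\Lambda,\Theta$, there is $K$ such that the following holds. If $\Sigma$ is an $H$-disk, $H\rho\leq1$, $B_\Sigma(x,\rho)\cap\partial\Sigma=\emptyset$ and $|A_\Sigma|(x)\geq K/\rho$, then $B_\Sigma(x,\rho)$ contains a neck.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples with $K\to\infty$. In each one, rescale by $|A_\Sigma|$ at a maximum point of $|A_\Sigma|(\cdot)\,(\rho-d_\Sigma(x,\cdot))$. A subsequence converges smoothly, in the pointed intrinsic sense, to a complete non-flat minimal immersion $X\colon P\to\R^3$ of bounded curvature. Its sheets do not cross, so by the maximum principle it covers an injectively immersed surface. By (F4) that surface is properly embedded, hence orientable.

If the covering were non-trivial, the approximating disks would give two disjoint normal graphs with the same mean curvature over arbitrarily large domains of the universal cover of $P$. Their normalized difference would converge to a positive Jacobi function, and $P$ would be flat by (F1). So $X$ is a proper embedding.

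Compact domains of $P$ embed in the disks, so $P$ has genus zero. A closed curve $\gamma$ in an $H$-disk has flux $\pm H\int\gamma\times d\gamma$, and the rescaled mean curvatures tend to zero, so all fluxes of $P$ vanish. By (F4), $P$ has one end and is therefore simply-connected.

By the convex hull property, $P$ meets generic balls in disks. Apply Theorem~\ref{cm} at a point where $|A_P|\geq\frac12\sup|A_P|$. It gives a multi-valued graph in $P$ with as many turns, as large a ratio of radii and as small a gradient as we wish. Its separation has a positive minimum. Hence the approximating balls contain necks once $K$ is large, a contradiction.
\end{proof}

\section{Extending stable multi-valued graphs.}\label{sec:ext}

The next proposition concerns only stable minimal disks.

\begin{proposition}\label{ext}
There is $\Lambda\geq10$ such that, for every sufficiently large integer $n$, there are $\tau,C_n>0$ with the following property. Let $R\geq\Lambda^2$, and let $\Gamma$ be an embedded stable minimal disk whose boundary is the union of a connected set $\partial_0\subset\B(\frac14)\cup\{x_1\geq0\}$ and a possibly empty arc $\partial_1\subset\R^3-\B(R)$. Suppose that $\Gamma$ contains a multi-valued graph $u$ over $S(\frac12,\Lambda,(2n+2)\pi)$ with $|u|+|\nabla u|\leq\tau$.

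Then $u$ continues in $\Gamma$ over $S(1,b,(2n+1)\pi)$, where $b=R/\Lambda$. It satisfies $|u|/r+|\nabla u|\leq\frac1{100}$, and
\begin{gather}
r|\nabla^2u|\leq r^{-3/4}+(r/b)^{3/4},\label{hess}\\
C_n^{-1}r^{-1/4}\leq w(r,\theta)/w(1,0)\leq C_n\,r^{1/4}.\label{sep}
\end{gather}
\end{proposition}

\begin{proof}
We will choose small absolute constants $\eta\leq\frac1{100}$ and $\sigma$, in this order. Let $L$ be given by (F2), let $\Lambda\geq10L$ be large, and let $n>8L^2+2$. The constant $\tau$ is chosen last. In this proof $c$ and $C$ are positive constants independent of all these choices.

Suppose that, for some $b\in[\Lambda,R/\Lambda]$, the graph has been continued over $S(1,b,(2n+1)\pi)$ with
\begin{equation}\label{ind}
|u|/r+|\nabla u|\leq\eta .
\end{equation}
We will show that it stays away from $\partial\Gamma$, that \eqref{hess} and \eqref{sep} hold, and that \eqref{ind} holds with $\eta/2$ in place of $\eta$. The set of such $b$ is then open and closed, and the proposition follows.

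\begin{claim}\label{dist}
Let $x=(\rho,\theta)$ be a point of the graph with $\rho\geq\Lambda/2$. Then $d_\Gamma(x,\partial\Gamma)\geq\rho/10$. If $|\theta|\leq4\pi$, then $\rho|A_\Gamma|(x)\leq\sigma$.
\end{claim}

\begin{proof}
For odd $j$ with $|j|\leq2n+1$, let $c_j$ be a path that runs radially from $(1,j\pi)$ to $(\rho,j\pi)$ and then continues in $\Gamma\cap\{x_1<-\rho\}$ to $\partial_1$. It exists because $x_1$ is harmonic and $\partial_0$ misses this half-space. We need two facts.

\smallskip
(a) \emph{If $i\pi<\theta<j\pi$, then every path from $x$ to $\partial_0$ meets the curve $c_{ij}$ formed by $c_i$, $c_j$ and the spiral $\{r=1\}$ between them.}

This spiral contains a full turn. By (F1) it lies within intrinsic distance $C$ of $\partial\Gamma$, since otherwise it would lie in a single-valued graph. As $\Lambda$ is large, a shortest path $\mu$ from the spiral to $\partial\Gamma$ stays in $\{r<\rho\}$ and ends on $\partial_0$. Let $Z$ be the part of the graph over $[1,\rho]\times[i\pi,j\pi]$. The last point of $\mu$ in $Z$ lies on $c_{ij}$, and afterwards $\mu$ misses $c_{ij}$. Going from $x$ through $Z$ to that point, and then along $\mu$, we reach $\partial_0$ after crossing $c_{ij}$ exactly once. Now $\Gamma$ is a disk, $c_{ij}$ has its ends on $\partial\Gamma$, and $\partial_0$ is connected and misses $c_{ij}$. So all paths from $x$ to $\partial_0$ cross $c_{ij}$ with the same parity.

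\smallskip
(b) \emph{No two of the $c_j$ are joined by a path in $\Gamma\cap\{x_1<-1\}$.}

Otherwise a simple arc with interior in $\{x_1<-1\}$ joins some $(1,i\pi)$ to $(1,j\pi)$, with $i<j$. With the spiral $\{r=1\}$ it forms a Jordan curve, which bounds a subdisk in $\{x_1\leq1\}$ by the convex hull property. Consider the path that goes radially from $(2,(i+1)\pi)$ to $r=\frac12$, then along $r=\frac12$ to the angle $(i-1)\pi$, and then radially out to $r=2$. It crosses the Jordan curve exactly once, yet $x_1=2$ at both of its ends. This is impossible.

\smallskip
If $x_1(x)\leq-\rho/2$, then $\B(x,\rho/10)$ misses $\partial\Gamma$. Otherwise this ball misses $\partial_1$ and the curve $c_{ij}$ in (a). In both cases $d_\Gamma(x,\partial\Gamma)\geq\rho/10$.

Now let $|\theta|\leq4\pi$, and suppose that a path from $x$ to $\partial\Gamma$ has length at most $2L\rho$ and misses $\B(\rho/L)$. It ends on $\partial_0$ and misses the spiral $\{r=1\}$. By (a), it meets all $c_j$ with $j\geq5$ or all $c_j$ with $j\leq-5$. It does so at points where $x_1\leq-\rho/(2L)$. Two of these $n-1$ points are joined by a subpath of length at most $2L\rho/(n-2)<\rho/(4L)$, which contradicts (b). So there is no such path, and (F2) gives $\rho|A_\Gamma|(x)\leq\sigma$.
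\end{proof}

By the claim and (F1), and by hypothesis where $r\leq\Lambda/2$, the function $u$ extends with $|\nabla u|\leq1$ to the disk of radius $cr$ about each point of its domain. So interior estimates for the minimal surface equation apply everywhere.

\smallskip
\emph{The separation.} The positive function $w$ solves an equation $\operatorname{div}(a\nabla w)=0$ with $|a-I|\leq C\eta^2$ on its domain and with scale-invariant bounds on the derivatives of $a$. Hence $r|\nabla w|+r^2|\nabla^2w|\leq Cw$. In the coordinates $(\log r,\theta)$, the equation tends to Laplace's equation as $\eta\to0$. A positive harmonic function $h$ on a disk of radius $10$ satisfies $|\nabla h|\leq h/5$ at the center. By compactness, if $\eta$ is small, then $r|\partial_rw|\leq w/4$ for $\theta=0$ and $e^{10}\leq r\leq e^{-10}b$. Integrating these inequalities gives \eqref{sep}.

\smallskip
\emph{The Hessian.} Choose a smooth function $\chi$ supported in $(-2\pi,2\pi)$ with $\sum_k\chi(\theta+2\pi k)=1$. Define a single-valued function on $\{1\leq|z|\leq b\}$ by
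\[
\wh u(re^{i\theta})=\sum_k\chi(\theta+2\pi k)\,u(r,\theta+2\pi k).
\]
Since $w(1,0)\leq2\tau$, by \eqref{sep} we can take $\tau\leq\sigma$ so small that on all turns
\begin{equation}\label{close}
r^k|\nabla^k(u-\wh u)|\leq\sigma r^{1/4},\qquad k=0,1,2.
\end{equation}
Put
\[
e(r)=\max_{|z|=r}r|\nabla^2\wh u|,\qquad \omega(r)=r^{-3/4}+(r/b)^{3/4},\qquad E=\max_{[1,b]}\frac e\omega .
\]
By the claim, and by hypothesis where $r\leq\Lambda/2$, we have $e\leq C\sigma$. In particular, $e\leq C\sigma\omega$ on $[1,4]\cup[b/4,b]$.

Let $f=\partial\wh u/\partial z$. The minimal surface equation and \eqref{close} give
\[
|\partial f/\partial\bar z|\leq C(\eta^2E+\sigma)\,\omega(|z|)/|z|.
\]
Let $4\leq r\leq b/4$, and let $|z|,|z'|\in[r/2,2r]$. Apply the Cauchy--Pompeiu formula on the annulus. Since $f$ oscillates by at most $C\sigma$ on each boundary circle,
\begin{align*}
|f(z)-f(z')|&\leq C\sigma\Big(\frac1r+\frac rb\Big)+C(\eta^2E+\sigma)\iint\frac{\omega(|\zeta|)\,|z-z'|}{|\zeta|\,|\zeta-z|\,|\zeta-z'|}\,dA(\zeta)\\
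&\leq C(\eta^2E+\sigma)\,\omega(r).
\end{align*}
The last step uses $r^{-1}\int_1^r\omega(t)\,dt+r\int_r^b\omega(t)t^{-2}\,dt\leq C\omega(r)$.

Interior estimates bound $r|\nabla^2u|$ by the nearby oscillation of $\nabla u$. With \eqref{close}, this gives $e(r)\leq C(\eta^2E+\sigma)\omega(r)$. So $E\leq C\sigma$ if $\eta$ is small. Since $\int_1^b\omega(r)\,dr/r\leq C$, integration from $r=1$ yields $|u|/r+|\nabla u|\leq C\sigma$. For $\sigma$ small we obtain \eqref{hess}, and \eqref{ind} with $\eta/2$.
\end{proof}

\section{The proof of Theorem~\ref{th}.}\label{sec:th}

We first fix constants. Let $m$ be given by Lemma~\ref{holes}, and put $N_1=m+10$ and $N=10N_1$. Fix $n\geq N$, $\Lambda$ and $\tau$ as in Proposition~\ref{ext}. Choose $\Theta$ so that a neck has at least $(m+1)^2(2n+10)$ turns, choose $\tau_0$ small in terms of these constants, and let $K$ be given by Lemma~\ref{neck}. From now on, $c$ and $C$ are positive constants that depend only on these choices.

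By scaling, we may assume that the radius in Theorem~\ref{th} is $1$. Let $p\in\cD\cap\B(\frac14)\cap\{x_3>0\}$. The component of $\cD\cap\ov\B(\frac34)$ through $p$ lies in $\{x_3>0\}$ and misses $\partial\cD$. After a slight change of radius, one of its boundary curves bounds a subdisk containing $p$. By Lemma~\ref{radius}, $H\leq50$.

Let $R$ now denote a large constant, to be fixed below, and dilate $\cD$ by the factor $1000R$. Increasing $R$ slightly, we may assume that $\cD$ is transverse to $\partial\B(R)$, and we have $HR\leq\frac1{10}$. Assume that $p\in\B(1)$. Let $M$ and $\wh M$ be the components through $p$ of $\cD\cap\ov\B(R)$ and $\cD\cap\B(4R)$. Both lie in $\{x_3>0\}$ and miss $\partial\cD$. By Lemma~\ref{holes}, $M$ is a planar domain with at most $m$ boundary curves. It suffices to find an absolute $\ve>0$ such that
\begin{equation}\label{goal}
|p|\leq\ve\quad\Longrightarrow\quad|A_M|(p)<K/\ve .
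\end{equation}
The bound on $H$ in the theorem then follows from $|A_M|\geq\sqrt2H$.

\begin{proposition}\label{barrier}
Let $R$ be large, and let $G\subset M\cap\B(1)$ be a neck with center $y$ and scale $s$. In polar coordinates on $\{x_3=0\}$ centered at $\Pi(y)$, there is a minimal multi-valued graph $u>0$ over $\{2s\leq r\leq10,\ 0\leq\theta\leq2\pi N\}$ that is disjoint from $M$ and has the following properties.
\begin{enumerate}[1.]
\item $|u-x_3(y)|\leq Cs^{3/4}r^{1/4}+\delta r$, where $\delta=CR^{-3/8}$.
\item $w\geq c\,s^{5/4}r^{-1/4}$.
\item Over the circle $r=2s$, the neck contains a spiral $g$ with $g(\theta)<u(2s,\theta)<g(\theta+2\pi)$ for $0\leq\theta\leq2\pi N$.
\item For a point $x$ over the annulus $\{2s\leq r\leq10\}$, define its \emph{level} to be the number of points of the graph, with $\theta<2\pi N$, that lie at or vertically below $x$. Along a path in $\B(R)-M$ that projects into a sector of angle $\pi/2$ of the annulus, the level changes by at most $N_1$.
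\end{enumerate}
\end{proposition}

We call $u$ the \emph{barrier} of $G$.

\begin{proof}
Until further notice we use the coordinates of Definition~\ref{def:neck}, in which $y=\vec0$ and $s=1$. Let $\mathcal B$ and $\wh{\mathcal B}$ denote the original balls $\B(R)$ and $\B(4R)$.

\begin{claim}
For each horizontal unit vector $v$ there is a unit vector $v'$, with $|v'-v|\leq3\tau_0$, such that every radial segment $\{\frac1{10}\leq r\leq3\Lambda\}$ of $G$ in the direction $v$ can be prolonged to $\partial M$ by a path in $M\cap Q$, where $Q=\{x\cdot v'>2\Lambda\}$.
\end{claim}

\begin{proof}
If $H=0$, take $v'=v$ and use the maximum principle. If $H>0$, tilt $v$ up or down so that $\vec H\cdot v'>0$ on $G$. Suppose that the component $T$ of $\wh M\cap Q$ containing the outer end of the segment stays in $\mathcal B$. Then $T$ cuts off a bounded region of $Q$. Looking at the point of $T$ farthest from $\partial Q$, we see that $\vec H$ points into this region. So $T$ is adjacent to a component $U\subset\mathcal B$ of the intersection of $Q$ with the mean convex side of $\wh M$. All the mirror images in (F5) lie in $\wh{\mathcal B}$. Hence $\vec H\cdot v'<0$ on $T$, a contradiction.
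\end{proof}

We call the prolonged segments \emph{rays}. Take two rays in the direction $v$. Suppose that a closed curve $\gamma\subset M$ is formed by the spiral $\{r=\frac1{10}\}$ between their initial points, the parts of the two rays outside $Q$, and a path in $(M\cap Q)\cup\partial M$. Then $\gamma$ bounds a $2$-chain made of the vertical rectangle $F$ between the two radial segments and of pieces in $\B(\frac14)\cup Q\cup\partial\mathcal B$. Therefore
\begin{equation}\label{link}
\operatorname{link}(\gamma,\ell)=\pm\,\ell\cdot F\quad\text{for every closed curve }\ell\subset\mathcal B-\big(\B(\tfrac14)\cup Q\cup\gamma\big).
\end{equation}

\emph{Construction of the barrier.} Take $m(m+1)+1$ rays in the direction $e_1$, spaced $2n+10$ turns apart. Some $m+2$ of them end on the same component of $\partial M$. Make these rays simple, and stop each one where it first meets an earlier one. Together with an arc of that boundary component, they form a tree. For two consecutive rays, the path in the tree between their initial points and the spiral $\{r=\frac1{10}\}$ form a Jordan curve. Cap off $M$ with at most $m$ disks to obtain a sphere. The $m+1$ Jordan curves bound disks, on the outer side of the spiral, with disjoint interiors. One of these disks, $Y$, contains no cap and so lies in $M$. Let $\gamma=\partial Y$.

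Apply (F3) to $\gamma$ in the closure of the mean convex side of $M$ in $\mathcal B$ (either side if $H=0$). We obtain an embedded stable minimal disk $\Gamma$. Either $\Gamma=Y$, in which case we put $u=g$, or the interior of $\Gamma$ misses $M$.

In the second case, consider a turn of $G$ over $r=1$ midway between the two rays, closed up by a vertical segment in the direction $-e_1$. By \eqref{link} this loop links $\gamma$, so $\Gamma$ meets the open segment. Consider the region
\[
g(r,\theta)<x_3<g(r,\theta+2\pi),\qquad \tfrac14\leq r\leq\tfrac32\Lambda,
\]
with $\theta$ ranging over $2n+4$ turns midway between the two rays. Since $\Gamma$ cannot cross $G$, its points in this region have intrinsic distance at least $\frac1{10}$ from $\gamma$. By (F1) they have bounded curvature, and since $|x_3|\leq\tau_0$ near them, their tangent planes have slope at most an absolute multiple of $\sqrt{\tau_0}$. So $\Gamma$ contains a graph $u$ over the whole range of $(r,\theta)$, with $g(r,\theta)<u(r,\theta)<g(r,\theta+2\pi)$.

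In both cases $u(1,\theta+4\pi)-u(1,\theta)\geq1/K$. Rotate slightly so that $v'=e_1$. As $\tau_0$ is small, Proposition~\ref{ext} applies to $\Gamma$, with $\partial_1=\gamma\cap\partial M$ and with $(R-2)/s$ in place of $R$.

\smallskip
\emph{Items 1--3.} Return to the original scale. Integrating \eqref{hess}, we find a plane through $y$ from which the graph deviates by at most
\[
Cs^{3/4}r^{1/4}+CR^{-3/8}r\qquad\text{for }s\leq r\leq\sqrt R .
\]
By the convex hull property, $\Gamma$ lies in the original half-space $\{x_3>0\}$. Also $|y|\leq2$. Taking $r=\sqrt R$, we see that the plane has slope at most $CR^{-3/8}$ in the original coordinates. So the axis of the neck is within angle $\frac1{50}$ of the vertical, and we may regard $u$ and $g$ as multi-valued graphs over $\{x_3=0\}$. Keep $N$ middle turns of $u$. If $\Gamma=Y$, translate them slightly upward to make them disjoint from $M$. Items 1 and 3 are now clear, and item 2 follows from \eqref{sep}.

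\smallskip
\emph{Item 4.} Suppose that the level changes by more than $N_1$. Then a subpath joins two sheets of $u$ over the sector that are at least $m+6$ turns apart, and runs between those sheets. Prolong both of its ends radially along the graph to $r=2s$, and join them by the spiral of $u$ over that circle. This gives a closed curve $\ell\subset\mathcal B-M$.

Let $v$ be the direction, horizontal for the neck, that is opposite to the bisector of the sector. Take $m+1$ consecutive rays in the direction $v$, well inside the range of turns of this spiral. Two of them end on the same component of $\partial M$, and so give a closed curve $\gamma'\subset M$ as in \eqref{link}. The subpath stays in a narrow cone about the plane of the neck, on the side opposite to $v$. So $\ell$ satisfies the condition in \eqref{link}, and it meets $F$ only along its spiral. By item 3 it does meet $F$, always in the same direction. Thus $\ell$ links $\gamma'$.

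But $M$ is a planar domain disjoint from $\ell$, so $\gamma'$ is homologous in the complement of $\ell$ to a cycle in $\partial\mathcal B$. Such a cycle does not link $\ell$. This contradiction proves item 4.
\end{proof}

Choose a barrier for each neck in $M\cap\B(1)$. Let $\kappa>0$ be a small constant, fixed in the next proof independently of $R$, and then fix $R$ so large that $\delta\leq\kappa/2$. Define
\[
\Phi(G)=\max\{u(r,\theta)-\kappa r\mid 2s\leq r\leq1,\ 0\leq\theta\leq2\pi(N-3)\}.
\]
Items 1 and 2, together with $u>0$, give
\begin{equation}\label{phi}
\Phi(G)\geq cs,\qquad x_3(y)-Cs\leq\Phi(G)\leq x_3(y)+C\kappa^{-1/3}s .
\end{equation}
They also show that the maximum is attained at a point with
\begin{equation}\label{touch}
r\leq C\kappa^{-4/3}s,\qquad\theta\geq2\pi(N-4).
\end{equation}

\begin{proposition}\label{descent}
There is $\ve_1>0$ such that the following holds. If $G\subset M\cap\B(1)$ is a neck with $|y|,s\leq\ve_1$, then there is a neck $G'\subset M\cap\B(1)$ whose center $y'$ has horizontal distance $d\geq s$ from $y$ and
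\[
\Phi(G')\leq\Phi(G)-\kappa d .
\]
\end{proposition}

\begin{proof}
Levels and the coordinates $(r,\theta)$ refer to the barrier $u$ of $G$, and primes refer to $G'$. Put $c_1=1/(400K)$. By item 1, we can choose $\Lambda_1\geq100$ such that, for all small $\kappa$,
\begin{equation}\label{flat}
|u-x_3(y)|<c_1\rho\quad\text{if }\rho\geq2\Lambda_1s\text{ and }\rho/2\leq r\leq2\rho .
\end{equation}
Say that a neck $G'\subset M\cap\B(1)$ \emph{lies under} $G$ if $d\geq\Lambda_1s$, $G'\subset\B(y',d/4)$, and all points of $G'$ have level at most $5N_1+2$.

\begin{claim}\label{spiral}
Let $2\Lambda_1s\leq\rho\leq\frac14$, and suppose that no neck under $G$ has $d\in[\rho/2,2\rho]$. Then $M$ contains a curve over the circle $r=\rho$ that goes from a point of level at least $3N_1$ to a point of height $x_3(y)-c_1\rho$.
\end{claim}

\begin{proof}
Let $x\in M$ lie over the circle, with level at most $5N_1$ and height at least $x_3(y)-c_1\rho$. Since $M$ misses the barrier, the points of $B_M(x,\rho/10)$ have level at most $5N_1+2$. A neck in this ball would lie under $G$, with $d\in[\rho/2,2\rho]$. So Lemma~\ref{neck} gives $|A_M|\leq20K/\rho$ on $B_M(x,\rho/20)$. By \eqref{flat}, $x_3\leq x_3(x)+2c_1\rho$ on this ball. Following the geodesic from $x$ in the direction of $\nabla x_3$ for length $\rho/(40K)$, we find
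\[
|\nabla x_3|(x)\leq80Kc_1+\tfrac14<\tfrac12 .
\]

By item 4, the vertical line over $(\rho,0)$ meets $M$ at a point $x_0$ with level between $3N_1$ and $5N_1$. Starting at $x_0$, lift the circle to $M$ in the direction of decreasing $\theta$. The lift cannot cross the barrier, so after one turn it is below $x_0$. Since $M$ is embedded, each further turn lies below the previous one. Thus the level never exceeds $5N_1$, and the lift continues as long as its height is at least $x_3(y)-c_1\rho$. If it continued forever, its points over $(\rho,0)$ would accumulate along a vertical line at a point of $M$ whose tangent plane is not vertical. That is impossible.
\end{proof}

Take $\rho=\kappa^2/2$. If $\ve_1$ is small, then $\rho\geq2\Lambda_1s$ and $x_3(y)-c_1\rho<0$, so the curve in the claim cannot exist. Hence some neck under $G$ has $d\leq\kappa^2$. Choose such a neck $G'$ with $d$ less than twice the infimum over all necks under $G$. Note that $s'\leq d/(10\Lambda)$.

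\begin{claim}\label{below}
Every point of the barrier $u'$ with $r'\leq2$, $\pi\leq\theta'\leq2\pi N-\pi$ and $r\geq2s$ has level at most $7N_1+2$.
\end{claim}

\begin{proof}
By item 3 for $G'$, the points of $u'$ over $r'=2s'$ lie below points of $G'$, so they have level at most $5N_1+2$. Go from there to the given point along $u'$, radially from $\Pi(y')$, but replace any chord of the circle $r=2s$ by the shorter arc. This path misses $M$, and its angle about $\Pi(y)$ varies monotonically by at most $\pi$. Apply item 4 twice.
\end{proof}

Put $\bar s=\max(s,s')$. There are two cases.

\medskip
\noindent{\bf Case A:} $\bar s\leq\kappa^{1/2}d$.

Let $f$ be a branch of $u'$, on one of its middle turns, over the disk $\{r\leq d/2\}$. By Claim~\ref{below} and item 3, over the circle $r=2s$ the graph of $f$ is below some point of the spiral $g\subset M$. The spiral is connected and misses the graph of $f$, so $f$ is below all of it and has level $0$ there. By item 4, $f$ has level at most $N_1$ over the circle $r=\rho$, where now $\rho=d/10$.

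By the choice of $G'$, Claim~\ref{spiral} applies to this $\rho$. The graph of $f$ misses the resulting curve and is below its initial point, hence also below its endpoint. Item 1 for $G'$ now gives
\[
x_3(y')\leq x_3(y)-c_1d/10+C\kappa^{3/8}d .
\]
By \eqref{phi},
\[
\Phi(G')\leq\Phi(G)-c_1d/10+C\kappa^{1/6}d\leq\Phi(G)-\kappa d
\]
if $\kappa$ is small.

\medskip
\noindent{\bf Case B:} $\bar s>\kappa^{1/2}d$.

Let the maximum defining $\Phi(G')$ be attained over the point $z^*$. If $r(z^*)\geq2s$, put $z=z^*$. Otherwise, the maximum principle gives a point $z$ on the circle $r=2s$ at which the same branch of $u'$ is at least $u'(z^*)$. In either case $r(z)\leq r'(z^*)+d$. By \eqref{touch}, both $r(z)$ and $r'(z)$ are at most $C\kappa^{-4/3}\bar s\leq C\kappa^{2/3}\leq1$.

By Claim~\ref{below}, the point of $u'$ one turn higher over $z$ has level at most $N-5$. So, on the turn of $u$ with $2\pi(N-5)\leq\theta<2\pi(N-4)$,
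\[
u'(z)+w'(z)+w(z)\leq u(z)+w(z)\leq\Phi(G)+\kappa\,r(z).
\]
Hence
\[
\Phi(G')\leq u'(z)-\kappa\,r'(z^*)\leq\Phi(G)+\kappa d-w(z)-w'(z).
\]
Item 2, applied to the neck with the larger scale, gives
\[
w(z)+w'(z)\geq c\kappa^{1/3}\bar s\geq c\kappa^{5/6}d\geq2\kappa d
\]
if $\kappa$ is small. This proves the proposition.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{th}]
Suppose that \eqref{goal} fails. By Lemma~\ref{neck}, $B_M(p,\ve)$ contains a neck $G_0$, and by \eqref{phi}, $\Phi(G_0)\leq C\kappa^{-1/3}\ve$. Apply Proposition~\ref{descent} repeatedly to obtain necks $G_j$ with
\[
0<\Phi(G_j)\leq\Phi(G_0)-\kappa(d_0+\dots+d_{j-1}),\qquad d_i\geq s_i .
\]
By \eqref{phi}, $s_j$ and $|x_3(y_j)|$ are at most $C\Phi(G_0)$. Also $|\Pi(y_j)|\leq3\ve+\Phi(G_0)/\kappa$. So if $\ve$ is small enough, in terms of $\kappa$ and $\ve_1$ only, the proposition applies at every step.

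It follows that $\sum s_j<\infty$. However, consecutive turns of $G_j$ are joined by segments of length at most $2\tau_0s_j$ that are nearly normal to $M$. Since $M$ is compact and embedded, the scales $s_j$ are bounded away from zero. This contradiction proves \eqref{goal} and the theorem.
\end{proof}

\end{document}
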